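\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Minimax bounds for normal mixtures by sine perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Kim's theorem that a location mixture of normals cannot be estimated at a rate faster than $\sqrt{\log n}/n$ under squared $L_2$ loss. The alternatives are one fixed normal density multiplied by trigonometric polynomials. The proof uses only the normal characteristic function, Bessel's inequality and a two-point bound. The same construction, with more closely spaced frequencies, gives Kim's lower bound $(\log n)/n$ under squared Hellinger loss.
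\end{abstract}

\section{Introduction}\label{intro}

This paper gives an elementary proof of the minimax lower bound of Kim \cite{kim} for estimating a normal mixture density. The original proof builds its alternatives from Hermite functions. We show that the functions $\sin x,\ldots,\sin mx$ suffice, and that with this choice almost no estimates are needed.

To state the result, let $\phi$ be the $N(0,1)$ density and let
\[
\FF=\Bigl\{\phi\star\Pi=\int\phi(\cdot-u)\dd\Pi(u):\ \Pi\text{ a probability measure on }\rr\Bigr\}.
\]
We write $\ee_{n,f}$ for expectation when $X_1,\ldots,X_n$ are independent with density $f$. An estimator $\hat f_n(x)$ is any jointly measurable real function of $x$ and the sample; it need not be a density. All our alternatives lie in the subclass
\[
\FF_1=\bigl\{\phi\star w:\ w\text{ a probability density with }\tfrac12\phi\le w\le\tfrac32\phi\bigr\}\subseteq\FF .
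\]

\begin{theorem}[cf.\ \cite{kim}, Theorem 1.1]\label{main}
Let $\ell_n=\sqrt{\log n}/n$ and $c=e^{-\pi^2/2}/512$. For every $n\ge2$ and every estimator $\hat f_n$,
\[
\sup_{f\in\FF_1}\ee_{n,f}\int(\hat f_n-f)^2\ \ge\ c\,\ell_n .
\]
\end{theorem}

The bound therefore holds over $\FF$, which is the main theorem of \cite{kim}. It also holds over the mixtures with an absolutely continuous mixing measure, as noted there. The matching upper bound is due to Ibragimov \cite{ibragimov}, who proved it for a larger class of entire functions. Section~\ref{upper} recalls the short argument for $\FF$.

\begin{theorem}[special case of \cite{ibragimov}, Theorem 4.1]\label{upperthm}
For every $n\ge2$ there is an estimator $\hat f_n$ with
\[
\sup_{f\in\FF}\ee_{n,f}\int(\hat f_n-f)^2\ \le\ \ell_n .
\]
\end{theorem}

Kim also treats Hellinger loss, over the class $\FF_s$ of mixtures whose mixing measure satisfies $\Pi(|u|>t)\le Ce^{-t^2/C}$ for some $C>0$ and all $t>0$. Every member of $\FF_1$ meets this condition with $C=3$, so the next theorem contains that result as well.

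\begin{theorem}[cf.\ \cite{kim}, Theorem 1.3]\label{hellinger}
Let $c'=e^{-8}/384$. For every $n\ge2$ and every nonnegative estimator $\hat f_n$,
\[
\sup_{f\in\FF_1}\ee_{n,f}\int\Bigl(\sqrt{\hat f_n}-\sqrt f\Bigr)^2\ \ge\ c'\,\frac{\log n}{n}.
\]
\end{theorem}

Hundrieser and Manole \cite{hm} have shown that the nonparametric maximum likelihood estimator attains this rate when the sub-Gaussian constant is fixed.

Both lower bounds use Assouad's hypercube argument \cite{assouad} (see also \cite{tsybakov}, Chapter 2), in the following form. This lemma and the two others in the paper are proved in the Appendix. Throughout,
\[
g(x)=\phi\star\phi(x)=(4\pi)^{-1/2}e^{-x^2/4}
\]
is the $N(0,2)$ density, so that $\frac12g\le f\le\frac32g$ for every $f\in\FF_1$.

\begin{lemma}\label{cube}
Let $0<\eps\le1/(4\sqrt n)$, and let $h_1,\ldots,h_m$ satisfy $\int h_k^2\,g\le1$. Suppose that
\begin{equation}\label{family}
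f_\theta=g\cdot\Bigl(1+\sum_{k=1}^m\theta_kh_k\Bigr)
\end{equation}
belongs to $\FF_1$ for every $\theta\in\{-\eps,\eps\}^m$. Then any real statistics $T_1,\ldots,T_m$ satisfy
\[
\max_\theta\ \ee_{n,f_\theta}\sum_{k=1}^m(T_k-\theta_k)^2\ \ge\ \frac{m\eps^2}{2}.
\]
\end{lemma}

\begin{remark}
Each direction $h_k$ contributes a term of order $1/n$. The task is to find many directions that the loss can separate, while keeping every $f_\theta$ a normal mixture.
\end{remark}

The plan of placing a hypercube of odd perturbations around a normal mixing density is Kim's. In \cite{kim}, and in the multivariate extension by Kim and Guntuboyina \cite{kg}, the perturbations are Hermite functions, tuned to be exactly orthogonal on $\rr$ after convolution. Polyanskiy and Wu \cite{pw} work with the class of bounded multiplicative perturbations of a prior, which act on the mixture through a posterior expectation. We use that viewpoint too. Their Gaussian construction also rests on Hermite functions, as does the recent one of Liu \cite{liu} for score estimation.

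Oscillating perturbations are themselves classical, both in density estimation \cite{ep} and in deconvolution \cite{ch,fan}. The closest instance we know is in Kim and Sen (\cite{ks}, Appendix H.5), who multiply a normal mixing component by $1\pm\tau\sin(Tu)$, with a single frequency $T$, to obtain a two-point bound for deconvolution. Thus the convolution formula below is not new. Our contribution is the observation that a hypercube of such frequencies gives the sharp logarithmic factors, because orthogonality is needed only over one period.

\section{Proofs of the lower bounds}\label{lower}

Write $\phi_{\sigma^2}$ for the $N(0,\sigma^2)$ density and $\|h\|_g=(\int h^2g)^{1/2}$ for the norm of $L_2(g)$.

\subsection{Ideas in the proof of Theorem \ref{main}}

Convolution with $\phi$ sends $\phi(u)\sin(2tu)$ to $e^{-t^2}g(x)\sin(tx)$. This gives a sufficient condition for a perturbation of $g$ to be a normal mixture.

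\begin{lemma}\label{sine}
If the real numbers $b_k,t_k$ satisfy $\sum_{k=1}^m|b_k|e^{t_k^2}\le\frac12$, then
\[
g(x)\Bigl(1+\sum_{k=1}^m b_k\sin(t_kx)\Bigr)\in\FF_1 .
\]
\end{lemma}

With amplitudes of order $n^{-1/2}$, the lemma allows all integer frequencies up to order $\sqrt{\log n}$. The corresponding sines are orthogonal on $[-\pi,\pi]$, where $g$ is bounded below. This accounts for the rate $\ell_n$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps=1/(4\sqrt n)$, and let $m$ be the largest integer with $me^{m^2}\le2\sqrt n$. Since $e<2\sqrt2$, we have $m\ge1$. By maximality, $\sqrt n<(m+1)e^{(m+1)^2}\le e^{8m^2}$, so $m\ge\frac14\sqrt{\log n}$. As $\eps me^{m^2}\le\frac12$, Lemma~\ref{sine} shows that
\[
f_\theta(x)=g(x)\Bigl(1+\sum_{k=1}^m\theta_k\sin kx\Bigr)\in\FF_1
\qquad\text{for all }\theta\in\{-\eps,\eps\}^m .
\]

Given an estimator $\hat f_n$, put
\[
T_k=\frac1\pi\int_{-\pi}^{\pi}\frac{\hat f_n(x)}{g(x)}\sin kx\dd x .
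\]
(If $\hat f_n\notin L_2$, put $T_k=0$; the loss is then infinite and the next bound is trivial.) The $k$th Fourier sine coefficient of $(\hat f_n-f_\theta)/g$ on $[-\pi,\pi]$ is $T_k-\theta_k$. By Bessel's inequality,
\[
\int(\hat f_n-f_\theta)^2
\ \ge\ g(\pi)^2\int_{-\pi}^{\pi}\Bigl(\frac{\hat f_n-f_\theta}{g}\Bigr)^2
\ \ge\ \pi g(\pi)^2\sum_{k=1}^m(T_k-\theta_k)^2 .
\]
Lemma~\ref{cube} applies with $h_k(x)=\sin kx$, because $|h_k|\le1$. Hence
\[
\max_\theta\ \ee_{n,f_\theta}\int(\hat f_n-f_\theta)^2
\ \ge\ \frac{e^{-\pi^2/2}}{4}\cdot\frac{m}{32n}\ \ge\ c\,\ell_n .\qedhere
\]
\end{proof}

\subsection{Ideas in the proof of Theorem \ref{hellinger}}

As in \cite{kim}, we compare the Hellinger loss with $\int(\hat f_n-f)^2/g$. The loss and the hypothesis of Lemma~\ref{cube} then involve the same norm $\|\cdot\|_g$. It is therefore enough to find a large subspace of $L_2(g)$ in which every small element is an admissible perturbation. Any orthonormal basis of that subspace will serve, and we never have to compute one. To pass from dimension $\sqrt{\log n}$ to dimension $\log n$, we fill a frequency range of the same order more densely.

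\begin{lemma}\label{ball}
Let $V_m$ be the span of the functions $\sin(kx/\sqrt m)$, $1\le k\le m$. Then $\dim V_m=m$, and $g\cdot(1+h)\in\FF_1$ for every $h\in V_m$ with $\|h\|_g\le\frac12e^{-3m}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{hellinger}]
Let $m=\lceil(\log n)/8\rceil$ and $\eps=e^{-4}/(2\sqrt n)$, so that $\eps\le\frac12e^{-4m}$. Choose a basis $h_1,\ldots,h_m$ of $V_m$ that is orthonormal in $L_2(g)$, and define $f_\theta$ by (\ref{family}). For $\theta\in\{-\eps,\eps\}^m$ we have $\|\sum_k\theta_kh_k\|_g=\eps\sqrt m\le\frac12e^{-3m}$, so $f_\theta\in\FF_1$ by Lemma~\ref{ball}.

Given $\hat f_n\ge0$, put $\tilde f_n=\min(\hat f_n,\frac32g)$ and $T_k=\int(\tilde f_n-g)h_k$. Since $f_\theta\le\frac32g$, the truncation does not increase the loss, and $(\tilde f_n^{1/2}+f_\theta^{1/2})^2\le6g$. The inner product of $(\tilde f_n-f_\theta)/g$ with $h_k$ in $L_2(g)$ is $T_k-\theta_k$. By Bessel's inequality,
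\[
\int\Bigl(\sqrt{\hat f_n}-\sqrt{f_\theta}\Bigr)^2
\ \ge\ \frac16\int\frac{(\tilde f_n-f_\theta)^2}{g}
\ \ge\ \frac16\sum_{k=1}^m(T_k-\theta_k)^2 .
\]
By Lemma~\ref{cube}, the maximum risk is at least $m\eps^2/12\ge c'(\log n)/n$.
\end{proof}

\section{Proof of the upper bound}\label{upper}

Nothing in this section is new. The estimator is Ibragimov's sinc kernel estimator, and the treatment of the bias follows \cite{kg}.

\begin{proof}[Proof of Theorem \ref{upperthm}]
The characteristic function $\psi$ of $f\in\FF$ satisfies $|\psi(t)|\le e^{-t^2/2}$. Its empirical version $\psi_n(t)=n^{-1}\sum_je^{itX_j}$ satisfies $\ee_{n,f}|\psi_n(t)-\psi(t)|^2\le1/n$. Put $\tau=\sqrt{\log n}$ and $\hat f_n(x)=(2\pi)^{-1}\int_{-\tau}^{\tau}e^{-itx}\psi_n(t)\dd t$. By Plancherel's formula,
\[
\ee_{n,f}\int(\hat f_n-f)^2
\le\frac{\tau}{\pi n}+\frac1{2\pi}\int_{|t|>\tau}e^{-t^2}\dd t
\le\frac{\tau}{\pi n}+\frac{e^{-\tau^2}}{2\pi\tau}
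=\frac{\ell_n}{\pi}\Bigl(1+\frac1{2\log n}\Bigr)\le\ell_n .\qedhere
\]
\end{proof}

\section{Discussion}

The proofs of the $L_2$ lower bound in \cite{kim,kg} make the perturbations orthogonal on the whole line. For this they need the orthogonality relations of the Hermite polynomials and a formula for the Fourier transforms of rescaled Hermite functions. They obtain positivity of the mixing density from Cram\'er's inequality and a base density whose variance grows with $n$. They then bound the $\chi^2$ distance separately on a central region and on the tails.

None of these steps occurs here. In a lower bound we may discard the loss outside $[-\pi,\pi]$, and on that interval the sines are already orthogonal. Positivity and the closeness of neighbouring alternatives both follow from $|\sin|\le1$, with a base density that does not depend on $n$.

The proof also carries over to $\rr^d$. The functions $\sin(k\cdot x)$, $k\in\{1,\ldots,m\}^d$, are orthogonal on $[-\pi,\pi]^d$, and the factor $e^{k^2}$ becomes $e^{|k|^2}$. For fixed $d$ and large $n$, the condition $\eps m^de^{dm^2}\le\frac12$ still allows $m$ of order $\sqrt{\log n}$. The $m^d$ directions then give the lower bound $(\log n)^{d/2}/n$ of \cite{kg}. We have made no attempt to optimize the constants.

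\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{cube}]
This is the standard argument with Hellinger affinities. Write $r_k(\theta)=\ee_{n,f_\theta}(T_k-\theta_k)^2$. Fix $k$, and let $\theta'$ be $\theta$ with the sign of its $k$th coordinate reversed. Since $f_\theta,f_{\theta'}\ge g/2$,
\[
2-2\int\sqrt{f_\theta f_{\theta'}}
=\int\frac{(f_\theta-f_{\theta'})^2}{(\sqrt{f_\theta}+\sqrt{f_{\theta'}})^2}
\le\int\frac{(2\eps h_kg)^2}{2g}\le2\eps^2 .
\]
The joint densities $p,q$ of the sample under $\theta,\theta'$ therefore satisfy
\[
\int\sqrt{pq}\ \ge\ (1-\eps^2)^n\ \ge\ 1-n\eps^2\ \ge\ \tfrac{15}{16}.
\]
Multiply the inequality $2\eps\le|T_k-\theta_k|+|T_k-\theta_k'|$ by $\sqrt{pq}$ and integrate. By the Cauchy--Schwarz inequality,
\[
2\eps\cdot\tfrac{15}{16}\le\sqrt{r_k(\theta)}+\sqrt{r_k(\theta')},
\qquad\text{so}\qquad
\frac{r_k(\theta)+r_k(\theta')}{2}\ge\Bigl(\frac{15\eps}{16}\Bigr)^2\ge\frac{\eps^2}{2}.
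\]
Thus each $r_k$ has average at least $\eps^2/2$ over the cube. The average of $\sum_kr_k$, and hence its maximum, is at least $m\eps^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sine}]
Completing the square gives $\phi(x-u)\phi(u)=g(x)\,\phi_{1/2}(u-x/2)$. The characteristic function of $N(x/2,1/2)$ at $2t$ is $e^{itx-t^2}$, and taking imaginary parts yields
\begin{equation}\label{conv}
\int\phi(x-u)\,\phi(u)\sin(2tu)\dd u=e^{-t^2}g(x)\sin(tx).
\end{equation}
Put
\[
w(u)=\phi(u)\Bigl(1+\sum_{k=1}^mb_ke^{t_k^2}\sin(2t_ku)\Bigr).
\]
Then $\frac12\phi\le w\le\frac32\phi$ by hypothesis, and $\int w=1$ because the sines are odd. By (\ref{conv}), $\phi\star w$ is the function in the statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ball}]
Let $h(x)=\sum_{k=1}^mb_k\sin(kx/\sqrt m)$. On $[-\pi\sqrt m,\pi\sqrt m]$ these sines are orthogonal, each with squared norm $\pi\sqrt m$. Hence
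\[
\|h\|_g^2\ \ge\ g(\pi\sqrt m)\,\pi\sqrt m\sum_kb_k^2
=\frac{\sqrt{\pi m}}{2}\,e^{-\pi^2m/4}\sum_kb_k^2
\ \ge\ \frac12e^{-3m}\sum_kb_k^2 .
\]
In particular $\dim V_m=m$. If $\|h\|_g\le\frac12e^{-3m}$, then the Cauchy--Schwarz inequality and $2m\le e^m$ give
\[
\Bigl(\sum_k|b_k|e^{k^2/m}\Bigr)^2\le me^{2m}\sum_kb_k^2\le2me^{5m}\|h\|_g^2\le\frac14 .
\]
Now apply Lemma~\ref{sine} with $t_k=k/\sqrt m$.
\end{proof}

\begin{thebibliography}{12}

\bibitem{assouad}
Assouad, P. (1983). Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{296} 1021--1024.

\bibitem{ch}
Carroll, R.J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} \textbf{83} 1184--1186.

\bibitem{ep}
Efroimovich, S.Yu. and Pinsker, M.S. (1982). Estimation of square-integrable probability density of a random variable. \emph{Problems Inform. Transmission} \textbf{18} 175--189.

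\bibitem{fan}
Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} \textbf{19} 1257--1272.

\bibitem{hm}
Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

\bibitem{ibragimov}
Ibragimov, I. (2001). Estimation of analytic functions. In \emph{State of the Art in Probability and Statistics (Leiden, 1999)}. IMS Lecture Notes Monogr. Ser. \textbf{36} 359--383.

\bibitem{kim}
Kim, A.K.H. (2014). Minimax bounds for estimation of normal mixtures. \emph{Bernoulli} \textbf{20} 1802--1818. arXiv:1112.4565.

\bibitem{kg}
Kim, A.K.H. and Guntuboyina, A. (2022). Minimax bounds for estimating multivariate Gaussian location mixtures. \emph{Electron. J. Stat.} \textbf{16}. arXiv:2012.00444.

\bibitem{ks}
Kim, T. and Sen, B. (2026). Empirical Bayes estimation and inference via smooth nonparametric maximum likelihood. arXiv:2603.27843.

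\bibitem{liu}
Liu, J. (2026). Sharp minimax rates for estimating Gaussian mixture scores under tail constraints. arXiv:2612.20249.

\bibitem{pw}
Polyanskiy, Y. and Wu, Y. (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

\bibitem{tsybakov}
Tsybakov, A.B. (2009). \emph{Introduction to Nonparametric Estimation}. New York: Springer.

\end{thebibliography}
\end{document}
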